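\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notrem}[theorem]{Notation and Reminder}
\newtheorem{defrem}[theorem]{Definition and Remark}
\newtheorem{construction}[theorem]{Construction and Examples}
\newtheorem{probrem}[theorem]{Problem and Remark}
\newcommand\reg{\operatorname{reg}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Coker{\operatorname{Coker}}
\newcommand\PP{\mathbb{P}}
\newcommand\FF{\mathbb{F}}
\newcommand\LL{\mathbb{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
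\newcommand\cW{\mathcal{W}}

\begin{document}

\title[MAXIMAL SECTIONAL REGULARITY]{VARIETIES OF MAXIMAL SECTIONAL REGULARITY AND THE EISENBUD--GOTO BOUND}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study projective varieties $X$ of dimension $n\geq2$, codimension $c\geq2$ and degree $d\geq c+3$ whose general curve section has the maximal regularity $d-c+1$. We classify them in every characteristic, including the case $c=2$, and determine the union of all their extremal secant lines. The equality $\reg(X)=d-c+1$ is known for surfaces. We prove it in every dimension if $d\leq 3c+1$, or if $X$ has only finitely many points of multiplicity $>c$. It fails for threefolds of every codimension $c$ and every degree $d\geq 9c-6$. For large $c$ it holds for all $X$ of codimension $c$ and degree $d$ if and only if $d\leq 3c+1$. For surfaces in $\PP^r$ with planar extremal variety we prove the sharp bound $d-2r+4$ for the index of normality. This solves a problem of Brodmann, Lee, Park and Schenzel.
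\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $X\subset\PP^r$ be a non-degenerate irreducible projective variety of dimension $n$, codimension $c$ and degree $d$ over an algebraically closed field $K$ of arbitrary characteristic. Eisenbud and Goto \cite{EG} conjectured that its Castelnuovo--Mumford regularity satisfies $\reg(X)\leq d-c+1$. This holds for curves \cite{GLP} and for smooth complex surfaces \cite{L}. It fails in general by McCullough--Peeva \cite{MP}, and singular counterexamples exist in every dimension $n\geq 2$ by Choe \cite{Ch} and Han--Kwak \cite{HK}.

We assume throughout that $n\geq2$, $c\geq2$ and $d\geq c+3$. The variety $X$ is of \textit{maximal sectional regularity} if its general curve section $X\cap\PP^{c+1}$ has regularity $d-c+1$. For such $X$ the conjecture predicts
\begin{equation}\label{EG}
\reg(X)=d-c+1.
\end{equation}
A line is an \textit{extremal secant line} if it meets $X$ in a finite scheme of length $\geq d-c+1$. The closure of the union of these lines is denoted by $\FF^+(X)$. The extremal secant lines of the integral curve sections of maximal regularity give in the same way the \textit{extremal variety} $\FF(X)\subseteq\FF^+(X)$.

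Brodmann, Lee, Park and Schenzel \cite[Theorem 1.2]{BLPS} proved that a surface of maximal sectional regularity with $r\geq5$ is a projection of a rational normal scroll, that it satisfies \eqref{EG}, and that $\FF(X)$ is a plane or the scroll $S(1,1,1)$; see also \cite{BLPS2}. In \cite{BLPS1} they extended the classification to all $n$ for $c\geq3$, and obtained the description by scrolls if $n=2$ or $K$ has characteristic $0$. They left open whether \eqref{EG} holds in higher dimension. For smooth varieties it does, by Bertin \cite{Be1}.

Our first result removes the restrictions on the codimension and the characteristic from the structure theory. It also accounts for all extremal secant lines.

\begin{theorem}\label{A}
Let $X$ be of maximal sectional regularity. Then $X$ is a birational projection of a rational normal scroll, given by the normal form of Theorem~\ref{normalform}. Moreover (see Theorem~\ref{extremal}) $\FF(X)=\FF^+(X)$, and either
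\begin{itemize}
\item[\rm(1)] $c\in\{2,3\}$ and $\FF(X)$ is an $(n+1)$-dimensional cone, with possibly empty vertex, over the Segre variety $\PP^1\times\PP^{c-1}$, or else
\item[\rm(2)] $\FF(X)=\PP^n$, and $X\cap\FF(X)$ is a hypersurface of degree $d-c+1$ in it.
\end{itemize}
\end{theorem}

The next two results describe the range of validity of \eqref{EG}.

\begin{theorem}\label{B}
(See Theorem~\ref{equality}.) A variety $X$ of maximal sectional regularity satisfies $\reg(X)=d-c+1$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $d\leq 3c+1$;
\item[\rm(b)] $X$ has only finitely many points of multiplicity $>c$, as is always the case if $n=2$;
\item[\rm(c)] the two forms which define $X$ in the normal form are general.
\end{itemize}
\end{theorem}

\begin{theorem}\label{C}
(See Theorems~\ref{threefolds} and \ref{threshold}.)
\begin{itemize}
\item[\rm(a)] For all $n\geq3$, $c\geq2$ and $d\geq 9c-6$ there is a variety $X$ of maximal sectional regularity with these invariants such that $\reg(X)>d-c+1$ and
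$$\reg(X)\geq\frac{(d-2c+3)(d-4c+3)}{4c}+2.$$
\item[\rm(b)] Let $c$ be sufficiently large. Then \eqref{EG} holds for all varieties of maximal sectional regularity of codimension $c$ and degree $d$ if and only if $d\leq 3c+1$.
\item[\rm(c)] For no $c\geq2$ is the regularity of these varieties bounded by a polynomial in $d$.
\end{itemize}
\end{theorem}

Thus, for any given $n$ and $c$, the equality \eqref{EG} holds in all degrees if and only if $n=2$. The first example in (a) is a threefold of degree $12$ in $\PP^5$. Quadratic growth for threefolds, with no condition on their curve sections, was found in \cite{Ch}. The preprint \cite{Be2} asserts the Eisenbud--Goto bound for all singular varieties with an extremal secant line. Theorem~\ref{C} disproves this assertion.

Finally we return to surfaces. The \textit{index of normality} of $X$ is $N(X):=\sup\{m\mid H^1(\PP^r,\mathcal J_X(m))\neq0\}$. Problem 1.6 of \cite{BLPS}, which remains open in \cite{BLPS2}, amounts to asking whether $N(X)\leq d-r$ when $\FF(X)$ is a plane. We prove this and find the best bound.

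\begin{theorem}\label{D}
(See Theorem~\ref{surfaces}.) Let $4\leq r<d$, and let $X\subset\PP^r$ be a surface of maximal sectional regularity such that $\FF(X)$ is a plane. Then
$$N(X)\leq d-2r+4\quad\mbox{and}\quad\reg(X\cup\FF(X))\leq\max\{3,d-2r+7\}.$$
Both bounds are sharp for all $r\geq5$ and $d\geq 2r-2$.
\end{theorem}

Our method is to describe $X$ by two binary forms whose coefficients are linear forms, and to compute its cohomology from their Sylvester matrices. This use of Sylvester matrices is familiar from the elimination theory of rational plane curves (see \cite{KPU}).

\section{A Normal Form}

\noindent In this section we classify the varieties of maximal sectional regularity by means of a syzygy bundle on $\PP^1$.

\begin{notrem}
(A) We write $\PP^r=\Proj(S)$, $V:=S_1$, $A:=S/I_X$ and
$$e:=c-1,\qquad R:=K[s,t],\qquad \PP^1=\Proj(R),\qquad\cO:=\cO_{\PP^1}.$$
For a graded module $L$ we denote by $H^i(L)$ its local cohomology with respect to the irrelevant ideal. Thus $\reg(X)=\reg(A)+1$, and $N(X)$ is the top degree of $H^1(A)$. We put $\reg(0):=0$.

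(B) By \cite{GLP}, a non-degenerate integral curve in $\PP^{c+1}$ of degree $d\geq c+3$ has regularity $\leq d-c+1$. Equality holds if and only if it is smooth and rational and has a $(d-c+1)$-secant line.

(C) Rational normal scrolls are arithmetically Cohen--Macaulay and $2$-regular. We write $H$ and $F$ for the classes of a hyperplane section and of a ruling.
\end{notrem}

For $n=2$ or in characteristic $0$, the next lemma is contained in \cite[Theorem 4.1]{BLPS1}.

\begin{lemma}\label{scroll}
Assume that the general curve section of $X$ is smooth and rational. Then the normalization of $X$ is a rational normal scroll. So there is a bundle $\cE$ of rank $n$ and degree $d$ on $\PP^1$, generated by $V\subseteq H^0(\cE)$, such that $\pi:\PP(\cE)\to\PP^r$ is birational onto $X$.
\end{lemma}

\begin{proof}
Let $\widetilde X$ be the normalization and $B:=\bigoplus_m H^0(\cO_{\widetilde X}(m))$. We show by induction on $n\geq1$ that $B$ is generated by $B_1$ and that $\dim B_1=d+n$. Then $\widetilde X$ is a variety of minimal degree $d\geq5$, hence a scroll by \cite{EH}. The case $n=1$ is clear.

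Let $n\geq2$, and let $X'\subset\widetilde X$ be cut out by a general $h\in V$. Then $X'$ satisfies Serre's condition $S_2$. As $X$ is smooth in codimension one, $X'$ is the normalization of the corresponding hyperplane section of $X$. It suffices to show that $H^1(\cO_{\widetilde X}(m))=0$ for $m\geq0$, since then $B/hB$ is the section ring of $X'$.

If $n\geq3$, then $H^1(\cO_{X'}(m))=0$ for all $m$ by induction. So the maps $H^1(\cO_{\widetilde X}(m-1))\to H^1(\cO_{\widetilde X}(m))$ are onto. These groups vanish for $m\ll0$ by normality, hence for all $m$. If $n=2$, the maps are onto for $m\geq0$. Moreover $H^1(\cO_{\widetilde X})$ embeds in $H^1$ of the structure sheaf of a desingularization. This smooth surface contains a smooth rational curve of positive self-intersection, so it is rational, and $H^1(\cO_{\widetilde X})=0$.
\end{proof}

\begin{defrem}\label{pairs}
(A) Write $S=K[x_0,\ldots,x_n,y_0,\ldots,y_e]$ and put
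$$T:=K[x_0,\ldots,x_n]=S/(y),\qquad\FF:=\Proj(T)=\PP^n.$$
Let $a\geq b\geq1$ with $a+b\geq4$. Let $\Phi\in V\otimes R_a$ and $\Psi\in V\otimes R_b$, and let $\bar\Phi,\bar\Psi$ be their classes modulo $(y)$. We denote by $Z_k\subseteq\FF$ the closed set of points at which the binary forms $\bar\Phi$ and $\bar\Psi$ have a common divisor of degree $k$. Here the zero form is divisible by every form. We call $(\Phi,\Psi)$ \textit{admissible} if
\begin{itemize}
\item[(A1)] at each point of $\PP^1$, the $c+1$ forms
\begin{equation}\label{eqs}
ty_1-sy_0,\ \ldots,\ ty_e-sy_{e-1},\ \Phi,\ \Psi
\end{equation}
take linearly independent values in $V$, and
\item[(A2)] $\dim Z_2\leq n-2$.
\end{itemize}

(B) Let $(\Phi,\Psi)$ be admissible. The quotient of $V\otimes\cO$ by the first $e$ forms in \eqref{eqs} is $\cW:=\cO^{n+1}\oplus\cO(e)$. In it $y_i=us^it^{e-i}$, where $u$ denotes the inclusion of $\cO(e)$. By (A1) there is an exact sequence of vector bundles
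\begin{equation}\label{E}
0\to\cO(-a)\oplus\cO(-b)\to\cW\to\cE\to0,
\end{equation}
and \eqref{eqs} defines $\PP(\cE)\subset\PP^1\times\PP^r$. We write $X(\Phi,\Psi)$ for the image of $\pi:\PP(\cE)\to\PP^r$, and call it a variety of \textit{type II}.

The fibres of $\pi$ outside $\FF$ have length $\leq1$. The fibre over a point of $\FF$ is the common zero scheme of $\bar\Phi$ and $\bar\Psi$. So for $k\geq2$ the set $Z_k$ is the locus of fibres of length $\geq k$, and $\pi$ is an isomorphism onto its image outside $Z_2$. As $V\to H^0(\cE)$ is injective, $X(\Phi,\Psi)$ is non-degenerate. It has dimension $n$, and its degree $d=\deg\cE$ satisfies
$$a+b=d-c+1.$$

(C) Let $2\leq k\leq a$. The pairs in $R_a\times R_b$ with a common divisor of degree $k$ form a closed set of codimension $\min\{k,b+1\}$. Evaluation at a point of $\FF$ maps the space of all $(\Phi,\Psi)$ linearly onto $R_a\times R_b$. So for a general pair, $Z_k$ is empty or has codimension $\geq\min\{k,b+1\}$ in $\FF$. Since $\cW$ is generated by $V$ and has rank $n+2$, a general pair also satisfies (A1). Hence it is admissible.

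(D) Following \cite{BLPS2}, we say that $X$ is of \textit{type I} if $c=3$ and $X$ is a divisor of class $H+(d-3)F$ on the $(n+1)$-fold scroll $S(0,\ldots,0,1,1,1)$.
\end{defrem}

\begin{theorem}\label{normalform}
The variety $X$ is of maximal sectional regularity if and only if it is of type I or, in suitable coordinates, of type II.
\end{theorem}

\begin{proof}
Let $\Lambda=\PP^{c+1}\subset\PP^r$ be general, let $V_\Lambda$ be its space of linear forms, and put $C:=X\cap\Lambda$. If $X$ is the image of $\pi:\PP(\cE)\to\PP^r$, the $n-1$ equations of $\Lambda$ span a trivial subbundle of $\cE$ with quotient $\cO(d)$. So $\pi^{-1}(\Lambda)$ is a section of $\PP(\cE)$ over $\PP^1$.

Let $X$ be of type II. Then $\Lambda$ avoids $Z_2$, whence $C\cong\pi^{-1}(\Lambda)\cong\PP^1$. On this curve $y_i=us^it^{e-i}$ with a non-zero form $u$ of degree $d-e$. So the line $\Lambda\cap\FF$ meets $C$ in a scheme of length $d-c+1$. If $X$ is of type I, then $C$ has class $H+(d-3)F$ on a surface $S(1,2)$, whose line section is $(d-2)$-secant to $C$. In both cases $X$ is of maximal sectional regularity.

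Conversely, let $X$ be of maximal sectional regularity, and let $\cE$ be as in Lemma~\ref{scroll}. The section $\pi^{-1}(\Lambda)$ maps isomorphically onto the smooth curve $C$. The kernel $\cN$ of $V\otimes\cO\to\cE$ is a sum of $c+1$ line bundles of negative degree. It maps isomorphically onto the kernel of $V_\Lambda\otimes\cO\to\cO(d)$.

Let $\LL$ be a $(d-c+1)$-secant line of $C$. The $c$ equations of $\LL$ in $V_\Lambda\subseteq R_d$ have a common factor $u$ of degree $d-e$. So they span $uR_e$, which has the basis $\bar y_i:=us^it^{e-i}$. The $e$ elements $t\bar y_{i+1}-s\bar y_i$ are independent sections of $\cN(1)$. Hence
$$\cN\cong\cO(-1)^e\oplus\cO(-a)\oplus\cO(-b)\quad\mbox{with }a\geq b\geq1,\ a+b=d-c+1.$$
Let $U\subseteq V$ be the least subspace with $H^0(\cN(1))\subseteq U\otimes R_1$. It does not depend on $\Lambda$. So its image in $V_\Lambda$ has dimension $\min\{\dim U,c+2\}$. This image contains the $\bar y_i$, and it is spanned by them if $b\geq2$.

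Assume first that $U\to V_\Lambda$ is injective, and lift $\bar y_i$ to $y_i\in U$. Then the forms $ty_{i+1}-sy_i$ are sections of $\cN(1)$, and they span a direct summand. A complement gives $\Phi$ and $\Psi$, and (A1) holds. The fibres of $\pi$ over $\Lambda$ have length $\leq1$. So the line $\LL\subset\FF$ avoids $Z_2$, which gives (A2). Thus $X$ is of type II.

In the remaining case $b=1$ and $k:=\dim U-c\geq3$. The bundle $\cE':=(V\otimes\cO)/\cO(-1)^c$ has $H^0(\cE')=V$, so it defines an $(n+1)$-fold rational normal scroll $W\supset X$. By minimality of $U$, the bundle $\cE'_+:=(U\otimes\cO)/\cO(-1)^c$ has no trivial summand. So $W$ is a cone over the smooth $k$-fold scroll $\PP(\cE'_+)\subset\PP^{c+k-1}$.

Projection from the vertex maps $\Lambda$ isomorphically onto a general subspace of codimension $k-2$, and $C$ onto a section of $\PP(\cE'_+)$. The image of $\LL$ is at least $4$-secant to this section. So it lies in $\PP(\cE'_+)$, but not in a ruling. Such lines correspond to quotients $\cE'_+\to\cO(1)$. They form a family of dimension $k_1-1$, where $k_1\leq k$ counts the summands $\cO(1)$ of $\cE'_+$. A general subspace of codimension $k-2$ can contain one of them only if $k_1-1\geq2(k-2)$. This forces $k_1=k=3$. Hence $c=3$ and $W=S(0,\ldots,0,1,1,1)$. As $\cE=\cE'/\cO(-a)$, the variety $X$ is of type I.
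\end{proof}

\section{The Union with the Extremal Space}

\noindent In this section $X=X(\Phi,\Psi)$ is of type II and $Y:=X\cup\FF$. We show that one explicit module $M$ governs the cohomology of $X$ and of $Y$.

\begin{defrem}\label{M}
(A) For $k\in\mathbb Z$ consider the graded $S$-module
$$\Gamma_k:=\bigoplus_{m\geq0}H^1\big((\Sym^m\cW)(k)\big)=T\otimes_K\bigoplus_{i\geq0}H^1(\cO(k+ie)).$$
On the right the $i$-th summand has degree $i$, and $y_j$ acts as $s^jt^{e-j}$. Put
$$M:=\Coker\big((\Psi,-\Phi):\Gamma_{e-a-b}(-2)\to\Gamma_{e-a}(-1)\oplus\Gamma_{e-b}(-1)\big).$$

(B) For $k\geq0$ let $Q_k$ be the cokernel of the map
$$T(-2)\otimes H^1(\cO(k-a-b))\to T(-1)\otimes H^1\big(\cO(k-a)\oplus\cO(k-b)\big)$$
given by $(\bar\Psi,-\bar\Phi)$. By Serre duality this is the transpose of the Sylvester map
\begin{equation}\label{sylv}
R_{a-k-2}\oplus R_{b-k-2}\to R_{a+b-k-2},\qquad(\eta,\lambda)\mapsto\eta\bar\Psi-\lambda\bar\Phi.
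\end{equation}
So $Q_k=0$ for $k\geq a-1$. For $k\leq a-2$ the support of $Q_k$ in $\FF$ is the locus where \eqref{sylv} is not injective, which is $Z_{k+2}$. In this case $Q_k$ is presented by a linear matrix of size $\tau_k\times\sigma_k$, where
$$\tau_k:=\max\{0,a-k-1\}+\max\{0,b-k-1\},\qquad\sigma_k:=a+b-k-1,$$
and $\sigma_k-\tau_k+1=\min\{k+2,b+1\}$.

(C) The maps $R_e\otimes H^1(\cO(k))\to H^1(\cO(k+e))$ are onto. Hence $M/(y)M=Q_e$, and $(y)^{i-1}M/(y)^iM$ is a quotient of $Q_{ie}(1-i)$ for $i\geq1$. So $M$ is generated in degree $1$ and supported in $Z_{c+1}$, and $\dim M\leq n-1$. If the coefficients of $\Phi$ and $\Psi$ lie in $T$, then
\begin{equation}\label{split}
M=\bigoplus_{i\geq1}Q_{ie}(1-i)\quad\mbox{as a $T$-module.}
\end{equation}
\end{defrem}

\begin{proposition}\label{union}
\begin{itemize}
\item[\rm(a)] The scheme $X\cap\FF$ is a hypersurface of degree $a+b$ in $\FF$, and $I_X$ is generated by $I_Y$ and the resultant of $\Phi$ and $\Psi$.
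\item[\rm(b)] $H^{i+1}(S/I_Y)\cong H^i(M)(-1)$ for $i\leq n-1$, and $\reg(Y)=\reg(M)+3$. In particular $Y$ is arithmetically Cohen--Macaulay if and only if $a\leq c$.
\item[\rm(c)] $H^1(A)\cong H^0(M)(-1)$, and
$$\max\{a+b,\reg(M)+2\}\leq\reg(X)\leq\max\{a+b,\reg(M)+3\}.$$
\end{itemize}
\end{proposition}

\begin{proof}
(a): The resultant $\rho\in S_{a+b}$ vanishes on $X$. Its class $\bar\rho\in T$ is non-zero, since otherwise $\FF\subseteq X$. By the proof of Theorem~\ref{normalform}, a general line in $\FF$ is $(a+b)$-secant to $X$. So the elements of $I_XT$ have a common factor of degree $a+b$, and $I_XT=\bar\rho T$. This proves (a) and gives an exact sequence
\begin{equation}\label{XY}
0\to T(-a-b)\to S/I_Y\to A\to0.
\end{equation}

(b): Put $E:=\bigoplus_{m\geq0}H^0((\Sym^m\cE)(e))$. Globally generated bundles on $\PP^1$ have no $H^1$. So $n-1$ general linear forms are a regular sequence on $E$, with quotient $\bigoplus_mR_{md+e}$. Two further general linear forms act on this quotient as coprime binary forms of degree $d$. As $e\leq d-2$, the final quotient is non-zero exactly in degrees $0$ and $1$. Thus $E$ is Cohen--Macaulay of dimension $n+1$ and regularity $1$.

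From \eqref{E} we get the exact Koszul complexes
\begin{multline*}
0\to(\Sym^{m-2}\cW)(-a-b)\to(\Sym^{m-1}\cW)\otimes(\cO(-a)\oplus\cO(-b))\\
\to\Sym^m\cW\to\Sym^m\cE\to0.
\end{multline*}
As $\Gamma_e=0$, they show that $M$ is the cokernel of $\bigoplus_mH^0((\Sym^m\cW)(e))\to E$. The source is generated over $S$ by $R_e$. Multiplication by $u$ embeds $E(-1)$ in the domain $\bigoplus_mH^0(\Sym^m\cE)\supseteq A$, and it maps $R_e$ onto the span of the $y_i$. Since $(y)A\cong(y)/I_Y$, we obtain exact sequences
$$0\to(y)A\to E(-1)\to M(-1)\to0,\qquad 0\to(y)A\to S/I_Y\to T\to0.$$
They give the stated isomorphisms. As $\dim M\leq n-1$, they also show that $H^{n+1}(S/I_Y)$ is an extension of $H^{n+1}(T)$ by $H^{n+1}(E)(-1)$. Hence $\reg(S/I_Y)=\reg(M)+2$. Finally, $M=0$ if and only if $\tau_e=0$, that is $a\leq c$.

(c): We have $\reg(X)\geq a+b$ because of the extremal secant lines. The rest follows from (b) and \eqref{XY}.
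\end{proof}

\section{Regularity Bounds and Extremal Varieties}

\noindent In this section we prove our positive results. We begin with three bounds for the regularity of modules. The second is a standard variant of \cite[Lemma 1.6]{GLP}.

\begin{lemma}\label{H1}
Let $\cF$ be a vector bundle on $\PP^1$ which is generated by $V$ and has exactly $v$ trivial summands. Let $k\geq2$. Then the $S$-module $L:=\bigoplus_{m\geq1}H^1((\Sym^{m-1}\cF)(-k))$ is Cohen--Macaulay of dimension $v$, and $\reg(L)\leq k-1$.
\end{lemma}

\begin{proof}
We may compute local cohomology over the finite $S$-algebra $\bigoplus_mH^0(\Sym^m\cF)$. Write $\cF=\cO^v\oplus\cF_+$. The $v$ sections of $\cO^v$ form a regular sequence on $L$. The quotient is $\bigoplus_mH^1((\Sym^{m-1}\cF_+)(-k))$, which vanishes in degrees $m\geq k$.
\end{proof}

\begin{lemma}\label{complex}
Let $G_\bullet$ be a finite complex of finitely generated graded free $S$-modules $G_j$, $j\geq0$, with $G_j$ generated in degrees $\leq\tau+j$, where $\tau\geq0$. If $\dim H_j(G_\bullet)\leq1$ for all $j\geq1$, then $\reg(H_0(G_\bullet))\leq\tau$.
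\end{lemma}

\begin{proof}
We have $H^{i+j+1}(H_j(G_\bullet))=0$ for $i\geq0$ and $j\geq1$. So the two spectral sequences of local hypercohomology show that $H^i(H_0(G_\bullet))$ is a subquotient of $H^{r+1}(G_{r+1-i})$. This module vanishes in degrees $>\tau-i$.
\end{proof}

\begin{lemma}\label{twogen}
Let $P$ be a standard graded polynomial ring over $K$. Let $L$ be a $P$-module presented by two generators of degree $0$ and $\sigma\geq2$ linear relations. Then $\reg(L)\leq\sigma-2$.
\end{lemma}

\begin{proof}
For a general linear form $h$ we have $\reg(L)\leq\max\{\reg(H^0(L)),\reg(L/hL)\}$. By induction on $\dim P$ it suffices to show that $H^0(L)_m=0$ for $m\geq\sigma-1$.

Identify the generators with $s$ and $t$. The relations define a map $\cO(-1)^\sigma\to P_1\otimes\cO$, with kernel $\cK$ and cokernel $\cG$. If $\cG$ has a quotient $\cO$, the relations involve only a proper subspace of $P_1$, and $H^0(L)=0$. So we may assume that $\cG$ is, modulo torsion, a sum of line bundles of positive degree. We have $\cK(1)\subseteq\cO^\sigma$ and $\deg\cK\geq-\sigma$. Hence all summands of $\cK(1)$ have degree $\geq1-\sigma$.

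Let $m\geq\sigma-1$, and let $\mathcal H$ be the middle homology of the Koszul complex
$$P_{m-2}\otimes{\textstyle\bigwedge^2}(\cO(-1)^\sigma)\to P_{m-1}\otimes\cO(-1)^\sigma\stackrel{\partial}{\to}P_m\otimes\cO.$$
The cokernel of $\partial$ is $\Sym^m\cG$, and the cokernel of $H^0(\partial(1))$ is $L_m$. So the kernel of $L_m\to H^0((\Sym^m\cG)(1))$ is $H^1((\ker\partial)(1))$. This equals $H^1(\mathcal H(1))$, as the boundaries are a quotient of a sum of copies of $\cO(-2)$. The natural map $\cK\otimes\Sym^{m-1}\cG\to\mathcal H$ is generically onto. Modulo torsion, $\cK(1)\otimes\Sym^{m-1}\cG$ is a sum of line bundles of degree $\geq m-\sigma\geq-1$. Hence $H^1(\mathcal H(1))=0$.

It remains to see that no non-zero local section of $\Sym\cG$ of positive degree is killed by a power of $\cG$. A stalk of $\Sym\cG$ has the form $D[z_1,\ldots,z_l]/(\epsilon_1z_1,\ldots,\epsilon_lz_l)$, where $D$ is a discrete valuation ring and $\epsilon_i\in D$. This ring is graded by the monomials in the $z_i$. If $z_i$ divides a monomial, then multiplication by $z_i$ is injective on its component. This proves the claim.
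\end{proof}

\begin{theorem}\label{bound}
Let $X=X(\Phi,\Psi)$ be of type II. Assume that $b\leq c$, or that
\begin{equation}\label{star}
\dim Z_k\leq\max\big\{0,\ n-\min\{k,b+1\}\big\}\quad\mbox{for }c+1\leq k\leq a.
\end{equation}
Then $\reg(M)\leq\tau_e$, and
$$\reg(X)=d-c+1,\quad N(X)\leq d-2c,\quad\reg(X\cup\FF)\leq\max\{3,d-2c+3\}.$$
\end{theorem}

\begin{proof}
If $a\leq c$, then $M=0$ and Proposition~\ref{union} gives everything. So let $a>c$. Then
\begin{equation}\label{tau}
\tau_e=d-2c+1-\min\{b,c\}.
\end{equation}
If $b\leq c$, then $\Gamma_{e-b}=0$. Hence $M$ is the module of Lemma~\ref{H1} for $\cF=\cW/\cO(-b)$ and $k=a-e$, and $\reg(M)\leq a-c=\tau_e$.

Now assume \eqref{star}. Let $T'$ be the polynomial ring in the coefficients of two generic binary forms of degrees $a$ and $b$, and put $S':=T'[y_0,\ldots,y_e]$. Define $M'$ and $Q'_k$ by the formulas of Definition and Remark~\ref{M}, using $T'$ and the generic forms. Specializing these forms to $\Phi$ and $\Psi$ gives a graded $K[y]$-algebra map $S'\to S$ with $M=M'\otimes_{S'}S$. By \eqref{split}, the $(y)$-adic filtration of $M'$ has the quotients $Q'_{ie}(1-i)$ with $e\leq ie\leq a-2$.

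Let $e\leq k\leq a-2$. By Definition and Remark~\ref{pairs} (C), the support of $Q'_k$ has codimension $\sigma_k-\tau_k+1$. So $Q'_k$ is resolved over $T'$ by the Buchsbaum--Rim complex \cite[Theorem A2.10]{E}. The terms of this complex are generated in degrees $1,2,\tau_k+2,\tau_k+3,\ldots$, whence $\reg(Q'_k)=\tau_k$. As $\tau_{ie}+i-1\leq\tau_e$ for $ie\leq a-2$, we get $\reg(M')\leq\tau_e$.

The sequence $y$ is regular on $S'$ and on $S$. Hence
$$\Tor_j^{S'}(Q'_k,S)=\Tor_j^{T'}(Q'_k,T)$$
is the $j$-th homology of the Buchsbaum--Rim complex of $Q_k$. If $Z_{k+2}$ is finite, this homology has dimension $\leq1$. Otherwise $Z_{k+2}$ has codimension $\geq\sigma_k-\tau_k+1$ by \eqref{star}, and the homology vanishes for $j\geq1$. It follows that $\dim\Tor_j^{S'}(M',S)\leq1$ for $j\geq1$. Now we tensor the minimal free resolution of $M'$ with $S$. Lemma~\ref{complex} gives $\reg(M)\leq\tau_e$.

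The claims on $\reg(X)$ and $\reg(X\cup\FF)$ follow from \eqref{tau} and Proposition~\ref{union}. We also get $N(X)\leq\tau_e+1$, which is $\leq d-2c$ if $b\geq2$. If $b=1$, the linear forms which occur in $\Psi$, together with the $y_i$, span a space of dimension $\leq c+2<r+1$. So $\cF$ has a trivial summand. Then $H^0(M)=0$ by Lemma~\ref{H1}, and $N(X)=-\infty$.
\end{proof}

\begin{theorem}\label{equality}
Let $X$ be of maximal sectional regularity. Then $\reg(X)=d-c+1$ if $X$ is of type I, and also in each of the following cases:
\begin{itemize}
\item[\rm(a)] $d\leq 3c+1$;
\item[\rm(b)] $X$ has only finitely many points of multiplicity $>c$;
\item[\rm(c)] $X=X(\Phi,\Psi)$ for a general pair $(\Phi,\Psi)$ of any degrees $a,b$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X$ be of type I. Put $\cE':=\cO^{n-2}\oplus\cO(1)^3$ and $a:=d-3$, so that $X$ is the image of $\PP(\cE)$ with $\cE=\cE'/\cO(-a)$. The ring $B:=\bigoplus_mH^0(\Sym^m\cE)$ has regularity $1$. As $S$ maps onto $\bigoplus_mH^0(\Sym^m\cE')$, we have $B/A=\bigoplus_mH^1((\Sym^{m-1}\cE')(-a))$. By Lemma~\ref{H1} we get $\reg(A)\leq a$, as required. From now on let $X$ be of type II.

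(a): We have $a+b\leq 2c+2$. By Theorem~\ref{bound} we may assume that $a=b=c+1$. Then $M=Q_e$ has two generators of degree $1$ and $c+2$ linear relations. Lemma~\ref{twogen} gives $\reg(M)+3\leq c+4\leq a+b$. We conclude by Proposition~\ref{union} (c).

(b): As $\PP(\cE)$ is Cohen--Macaulay and $\pi$ is birational, the length of a finite fibre $\pi^{-1}(x)$ is at most the multiplicity of $X$ at $x$. If the fibre is infinite, then $X$ is a cone with vertex $x$, and the multiplicity is $d$. So $Z_{c+1}$ is finite and \eqref{star} holds.

(c): Here \eqref{star} holds by Definition and Remark~\ref{pairs} (C).
\end{proof}

\begin{theorem}\label{extremal}
Let $X$ be of maximal sectional regularity.
\begin{itemize}
\item[\rm(a)] Let $X$ be of type I, or of type II with $c=2$ and $b=1$. Then $X$ lies on an $(n+1)$-dimensional cone $W$ over $\PP^1\times\PP^{c-1}$, and $\FF(X)=\FF^+(X)=W$.
\item[\rm(b)] In all other cases the extremal secant lines are exactly the lines in $\FF$ which are not contained in $X$, and $\FF(X)=\FF^+(X)=\FF$.
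\end{itemize}
\end{theorem}

\begin{proof}
(a): If $c=2$ and $b=1$, then $Z_2$ is the zero set of the two coefficients of $\bar\Psi$. They are independent by (A2). So $ty_1-sy_0$ and $\Psi$ define a quadric $W$ of rank $4$. Thus in both cases $X$ is a divisor of class $H+(d-c)F$ on a cone $W$ as stated.

As $W$ is cut out by quadrics, $\FF^+(X)\subseteq W$. For general $\Lambda=\PP^{c+1}$, each line section of the surface $W\cap\Lambda=S(1,c-1)$ is $(d-c+1)$-secant to $X\cap\Lambda$. A connected group of projective transformations preserves $W$ and acts transitively on its smooth points. Moving $\Lambda$ by general elements of this group, we see that these lines cover a dense subset of $W$. So $W\subseteq\FF(X)$.

(b): By Proposition~\ref{union} (a), the lines in $\FF$ which do not lie in $X$ are extremal. The general ones have the form $\Lambda\cap\FF$, so $\FF\subseteq\FF(X)$. Suppose that $\LL\not\subseteq\FF$ is an extremal secant line.

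Choose $i$ such that $y_i$ and $y_{i+1}$ do not both vanish on $\LL$, and substitute $(s,t)=(y_{i+1},y_i)$ in \eqref{eqs}. We obtain forms in $I_X$ of degree $\leq a+1$ which cut out $X$ where $(y_i,y_{i+1})\neq0$. One of them does not vanish on $\LL$. Hence $a+b\leq a+1$, so that $b=1$ and $c\geq3$. By Theorem~\ref{bound}, the union $X\cup\FF$ is then cut out by forms of degree $\leq d-c$. So it contains $\LL$, a contradiction.
\end{proof}

\begin{theorem}\label{surfaces}
Let $X\subset\PP^r$ be a surface of maximal sectional regularity with $4\leq r<d$.
\begin{itemize}
\item[\rm(a)] If $\FF(X)$ is a plane, then $N(X)\leq d-2r+4$ and $\reg(X\cup\FF(X))\leq\max\{3,d-2r+7\}$.
\item[\rm(b)] For all $r\geq5$ and $d\geq2r-2$, each of these two bounds is attained by some such surface.
\item[\rm(c)] If $r\geq5$, the following are equivalent: {\rm(i)} $N(X)\leq d-r$; {\rm(ii)} $I_X$ has exactly one minimal generator of degree $d-r+3$; {\rm(iii)} $\FF(X)$ is a plane.
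\end{itemize}
\end{theorem}

\begin{proof}
(a): By Theorem~\ref{extremal}, $X$ is of type II and $\FF(X)=\FF$. As $Z_2$ is finite, Theorem~\ref{bound} applies with $c=r-2$.

(b): Take a general pair with $n=2$ and $b\in\{1,2\}$. Then $a>c$, and both $M$ and $Q_e$ have dimension $2-b$. So $Q_e$ is resolved by the Buchsbaum--Rim complex, and it is Cohen--Macaulay of regularity $\tau_e$. As $H^{2-b}(M)\to H^{2-b}(Q_e)$ is onto, we get $\reg(M)=\tau_e$. By \eqref{tau} and Proposition~\ref{union}, the case $b=2$ gives $N(X)=d-2c$. The case $b=1$ gives $\reg(X\cup\FF)=d-2c+3$.

(c): The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are proved in \cite{BLPS} (see Problem 1.6 there). By (a) and Proposition~\ref{union} (a), condition (iii) implies (i) and (ii).
\end{proof}

\section{Examples and Problems}

\noindent In this section we show that the restrictions in Theorem~\ref{equality} are needed. We first construct threefolds which are singular only along finitely many lines. Their regularity comes from a long module of finite length over two of the variables. The same mechanism underlies Caviglia's ideals of quadratic regularity (see \cite[Section 4]{Ch}).

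\begin{theorem}\label{threefolds}
Let $c\geq2$, $q\geq2$ and $d\geq(q+3)c-1$. There is a threefold $X$ of maximal sectional regularity, of codimension $c$ and degree $d$, with
$$\reg(X)-2\geq N(X)\geq q\,\big(d-(q+3)c+3\big).$$
Consequently Theorem~\ref{C} {\rm(a)} holds.
\end{theorem}

\begin{proof}
Put $a:=(q+1)c-1$ and $b:=d-e-a$, so that $b>c$. We drop the convention $a\geq b$, which only orders the two forms. Let $g:\PP^1\to\PP^1$ be given by $G:=\langle s^b,t^b\rangle$. The space $U:=G^qR_e\subseteq R_{qb+e}$ has dimension $(q+1)c=a+1$, and it embeds $\PP^1$ in $\PP^a$.

\smallskip
\noindent\textit{Choice of a pencil.} A smooth curve other than a line or a conic is not strange \cite[Theorem IV.3.9]{Ha}. So a general hyperplane section of our curve in $\PP^a$ is reduced and in linearly general position \cite[Lemma 1.1]{Ra}. Let $Z$ consist of $a-1$ of its points. The span of $Z$ meets the curve exactly in the scheme $Z$. Hence every divisor $Z+z$ with $z\in\PP^1$ imposes $a$ independent conditions on $U$. These divisors form a line in $|\cO(a)|$. Therefore the closed set of divisors which impose dependent conditions on $U$ has codimension $\geq2$ in $|\cO(a)|$.

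Moreover, the divisors which share a subscheme of length $k$ with some fibre of $g$ form a set of codimension $\geq k-1$. So a general pencil $P=\langle f_0,f_1\rangle\subset R_a$ defines a morphism $f:\PP^1\to\PP^1$ of degree $a$ with the following properties.
\begin{itemize}
\item[(1)] Every fibre of $f$ imposes independent conditions on $U$.
\item[(2)] A fibre of $f$ and a fibre of $g$ meet in length $\leq2$, with equality for only finitely many pairs of fibres.
\end{itemize}

\smallskip
\noindent\textit{The threefold.} Let $n=3$, $\Phi:=x_1f_0-x_0f_1$ and $\Psi:=x_3s^b-x_2t^b$. Condition (A1) is clear. By (2), the set $Z_2\subset\PP^3$ consists of the lines $x_0=x_1=0$ and $x_2=x_3=0$ and of finitely many lines joining them. So the pair is admissible, and $X:=X(\Phi,\Psi)$ is of maximal sectional regularity.

We have $\cE=\cO(a)\oplus\cO(b)\oplus\cO(e)$. The rings $A\subseteq B:=\bigoplus_mH^0(\Sym^m\cE)$ are trigraded, with
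$$A_{i,j,k}=P^iG^jR_{ke}\ \subseteq\ B_{i,j,k}=R_{ia+jb+ke}.$$
Put $D:=B/A$ and $p:=q(b-c)-1$. Then $\dim A_{p,q,1}\leq(p+1)(a+1)$, whereas
$$\dim B_{p,q,1}=pa+qb+c=(p+1)(a+1)+1.$$
So $D_{p,q,1}\neq0$. We show that this space is killed by a power of each variable.

For the $y_i$ this holds because $D$ is supported in $Z_2\subset\FF$. By (1), the space $U$ generates the bundle $f_*\cO(qb+e)$. Hence $P^iU=R_{ia+qb+e}$, that is $D_{i,q,1}=0$, for $i\gg0$. This settles $x_0$ and $x_1$.

In the same way $D_{p,j,1}=0$ for $j\gg0$, provided that $P^pR_e$ maps onto $H^0(\cO_Z)$ for every fibre $Z$ of $g$. By (2), the space $R_e$ generates $f_*\cO_Z$. So $P^iR_e$ maps onto $H^0(\cO_Z)$ for $i\gg0$. Divide by the $i$-th power of a member of $P$ which has no zero on $Z$. Then the images of the spaces $P^iR_e$ form an increasing chain, which is stationary as soon as two consecutive terms agree. It starts in dimension $c$ and ends in dimension $b$. So it is complete for $i\geq b-c$, and in particular for $i=p$. This settles $x_2$ and $x_3$.

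As $B$ is Cohen--Macaulay, $H^1(A)=H^0(D)\supseteq D_{p,q,1}$. Hence
$$N(X)\geq p+q+1=q(b-c+1)=q\,\big(d-(q+3)c+3\big).$$

\smallskip
\noindent\textit{Proof of Theorem~\ref{C} {\rm(a)}.} Let $d\geq9c-6$. Then $q=2$ gives $\reg(X)\geq2d-10c+8>d-c+1$. An integer $q$ nearest to $(d-3c+3)/2c$ is also allowed. It maximizes our bound for $N(X)$, which becomes at least $((d-3c+3)^2-c^2)/4c$. For $n>3$ take cones.
\end{proof}

Our second construction shows that Lemma~\ref{twogen} has no analogue for three generators. As in \cite{MP}, the input is Koh's version of the Mayr--Meyer ideals.

\begin{construction}\label{koh}
(A) By Koh \cite{Ko} there is a constant $\gamma>0$ with the following property. For all large $\kappa$, the ring $P:=K[v_1,\ldots,v_\kappa]$ has an ideal $J_0$, generated by quadrics, with a minimal first syzygy of degree $\omega+1$, where $\omega\geq2^{2^{\gamma\kappa}}$.

The module $L:=(P_+/J_0)(1)$ has $\kappa$ generators of degree $0$ and linear relations, and $\Tor_2^P(L,K)_\omega\neq0$. Identify its generators with the monomials of degree $\kappa-1$ in two new variables $h_0,h_1$. Then its relations generate a bigraded ideal $J\subset P[h_0,h_1]$. With two more variables $w,w'$ put
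$$P':=P[h_0,h_1,w,w'],\qquad C:=P'/JP',$$
graded by total degree. The part of degree $\kappa-1$ in $h_0,h_1$ of a bigraded free resolution of $P[h_0,h_1]/J$ is a free $P$-resolution of $L$. Hence $\Tor_2^{P'}(C,K)$ is non-zero in some degree $\geq\omega$.

(B) Let $g_1,\ldots,g_m$ be the monomials $v_jh_0^\alpha h_1^\beta$ with $\alpha+\beta\leq\kappa-2$. Thus $2m+5=\kappa^3-\kappa^2+5\leq\kappa^3$. Put $\Omega:=\{1,w,w',g_1,\ldots,g_m\}$. Let $T_1$ be the span of $\Omega\cup h_0\Omega\cup h_1\Omega$ in $C$, and let $T:=\Sym(T_1)$. We write $[f]$ for $f\in T_1$ viewed as a linear form in $T$. We choose a basis of $T_1$ which consists of monomials. It contains the $v_j$ and the nine products of $1,w,w'$ with $1,h_0,h_1$.

Let $c\geq2$, $b\geq\kappa^3$, $\nu\geq0$ and $a:=b+1+\nu$. Setting $t=1$, we define forms of degrees $b$, $b+1$ and $a$ by
\begin{align*}
\Psi&={\textstyle\sum_j}[\psi_j]s^j:=[1]+[w]s+[1]s^3+{\textstyle\sum_{i=1}^m}[g_i]s^{2i+3}+[w']s^b,\\
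\Phi_0&:={\textstyle\sum_j}\big([\psi_jh_0]s^j+[\psi_jh_1]s^{j+1}\big),\\
\Phi&:=\Phi_0\ \mbox{ if }\nu=0,\qquad\Phi:=s^\nu\Phi_0+y_0\ \mbox{ if }\nu>0.
\end{align*}
\end{construction}

\begin{proposition}\label{large}
The pair $(\Phi,\Psi)$ of Construction~\ref{koh} is admissible. Assume that $b=c+1$, or that $\nu=0$ and $e$ divides $b-2$. Then $X:=X(\Phi,\Psi)$ satisfies $\reg(X)\geq\omega/\kappa$.
\end{proposition}

\begin{proof}
\textit{Admissibility.} Let $0\in\PP^1$ be the point $s=0$. At any other point, $\Psi$ involves $[w']$, and $\Phi$ involves the variable $[w'h_1]$, which does not occur in $\Psi$. At $0$ the value of $\Psi$ is $[1]$, and that of $\Phi$ is $[h_0]$ or $y_0$. The first $e$ forms in \eqref{eqs} take the values $y_1,\ldots,y_e$ there. So (A1) holds.

For a divisor $Z$ of degree $2$ on $\PP^1$, we count the linear conditions on a point of $\FF$ for $\bar\Phi$ and $\bar\Psi$ to vanish on $Z$. The variables $[w'h_0]$ and $[w'h_1]$ occur only in $\bar\Phi$, with coefficients $s^{a-1}t$ and $s^a$. So if $0\notin Z$, then $\bar\Phi$ gives two conditions independent of those given by $\bar\Psi$. The form $\bar\Psi$ gives at least one, and two for general $Z$. If $0\in Z$, then $\bar\Psi$ gives two conditions, and $\bar\Phi$ gives a third unless $Z=2\cdot0$. Thus there are four conditions in general, at least three with one exception, and always at least two. As $Z$ moves in a plane, $\dim Z_2\leq n-2$.

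\smallskip
\noindent\textit{The module $Q_{b-2}$.} By \eqref{sylv}, this module has generators $\eta_0,\ldots,\eta_{\nu+1},\lambda$. Its relations are the coefficients of $(\sum\eta_is^i)\Psi-\lambda s^\nu\Phi_0$. Set $[1]=1$. The first $\nu$ relations then say that $\eta_0=\cdots=\eta_{\nu-1}=0$. The exponents in $\Psi$ differ by at least $2$, except for the first two, and the coefficient $[1]$ occurs again at $s^3$. So the other relations are equivalent to
$$[g]\eta_{\nu+l}=[gh_l]\lambda\qquad(g\in\Omega,\ l=0,1).$$
In particular $\eta_{\nu+l}=[h_l]\lambda$, and
$$Q_{b-2}/([1]-1)Q_{b-2}\cong T/\big([1]-1,\ [g][h_l]-[gh_l]\ \big|\ g\in\Omega,\ l=0,1\big)\cong C.$$
For the last step, note that the middle ring maps onto $C$ by $[f]\mapsto f$. Its relations express each variable as the corresponding monomial in $[v_j],[h_l],[w],[w']$. So it is a quotient of $P'$. The generators of $J$ vanish in it, because they are linear relations in $T_1$.

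If $b=c+1$, put $M^*:=M$. Then $b-2=e$, and $(y)M$ is supported in $Z_{2c}$. As $2c>b$, the form $\bar\Psi$ and hence $[1]$ vanish on this set. In the other case put $M^*:=Q_{b-2}$ and use \eqref{split}. In both cases $M^*$ is a graded $S$-module generated in degree $1$, with
$$\reg(M^*)\leq\reg(M)\quad\mbox{and}\quad M^*/([1]-1)M^*\cong C.$$
Its generators map into the span of $1,h_0,h_1$.

\smallskip
\noindent\textit{The estimate.} Give weights to the polynomial ring $O:=S/([1]-1)$ as follows: a variable $[f]$ has weight $\deg f\leq\kappa$, and $y_i$ has weight $1$. Then $O$ is a polynomial ring over $P'$ in homogeneous elements which map to zero in $C$. So $\Tor_2^{P'}(C,K)$ is a graded direct summand of $\Tor_2^O(C,K)$.

Setting $[1]=1$ in the minimal free resolution of $M^*$ gives a free $O$-resolution $G_\bullet$ of $C$. Let $G'_\bullet$ be the minimal graded free $O$-resolution of $C$. By induction on the homological degree, choose a comparison map $G_\bullet\to G'_\bullet$ which sends each basis element of original degree $j$ to a sum of elements of weight $\leq\kappa j$. This is possible because $G'_\bullet$ is graded, and because a form of degree $i$ in $S$ has only terms of weight $\leq\kappa i$. The map is a homotopy equivalence and $G'_\bullet$ is minimal, so $G_2\otimes K\to G'_2\otimes K$ is onto. Hence
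$$\omega\leq\kappa\,(\reg(M^*)+2)\leq\kappa\reg(X)$$
by Proposition~\ref{union} (c).
\end{proof}

\begin{theorem}\label{threshold}
\begin{itemize}
\item[\rm(a)] For all sufficiently large $c$ and all $d\geq3c+2$ there is a variety $X$ of maximal sectional regularity, of codimension $c$ and degree $d$, with $\reg(X)>d-c+1$.
\item[\rm(b)] There is a constant $\gamma'>0$ such that, for each $c\geq2$ and infinitely many $d$, some such variety satisfies $\reg(X)\geq2^{2^{\gamma'd^{1/3}}}$.
\end{itemize}
\end{theorem}

\begin{proof}
(a): By Theorem~\ref{threefolds} we may assume that $d<9c$. Apply Proposition~\ref{large} with $\kappa=\lfloor c^{1/3}\rfloor$, $b=c+1$ and $\nu=d-3c-2$. The variety $X$ has degree $a+b+e=d$, and $\reg(X)\geq\omega/\kappa>9c$ for large $c$.

(b): For large $\kappa$ take $\nu=0$, and choose $b$ with $\kappa^3\leq b<\kappa^3+e$ such that $e$ divides $b-2$. Then $d=2b+c\leq3\kappa^3$, and Proposition~\ref{large} applies.
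\end{proof}

Together with Theorem~\ref{equality} (a), this completes the proof of Theorem~\ref{C}.

\begin{probrem}
(A) By Theorem~\ref{threefolds}, threefolds of maximal sectional regularity and fixed codimension $c$ can have regularity $\geq d^2/4c-O(d)$. We have not proved a matching upper bound. \textit{Is their regularity always $O(d^2)$?}

(B) For every $c\geq2$, the least degree in which \eqref{EG} fails lies between $3c+2$ and $9c-6$. It equals $3c+2$ for large $c$. \textit{What is its value for small $c$?} For $c=2$ it lies between $8$ and $12$.
\end{probrem}

\end{document}
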